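\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boussinesq equations with vertical viscosity]
{H\"older solutions of the Boussinesq equations with vertical viscosity: the exponents $1/5$ and $1/2$}
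\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct periodic weak solutions of the three-dimensional Boussinesq equations with vertical viscosity and vertical heat diffusion which have compact support in time and depend on the vertical variable. Their velocity and temperature are H\"older continuous with every exponent below $1/5$ in space-time, and with every exponent below $1/2$ in the vertical direction. Every smooth field with compact support in time, zero mean and divergence-free velocity is a weak limit of such solutions.
\end{abstract}

\maketitle

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy. In geophysical applications the horizontal and vertical diffusion coefficients are different, which leads to models with partial dissipation. We study the system
\begin{equation}\label{e:B}
\begin{cases}
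\partial_tv+\dv(v\otimes v)+\nabla p-\partial_{zz}v=\theta e_3,\\
\dv v=0,\\
\partial_t\theta+\dv(\theta v)-\partial_{zz}\theta=0
\end{cases}
\end{equation}
on $\R\times\T^3$, where $\T=\R/2\pi\Z$. The space variable is $x=(y,z)\in\T^2\times\T$, and $v,p,\theta$ are the velocity, the pressure and the temperature. A \emph{weak solution} will always be a continuous triple $(v,p,\theta)$ satisfying \eqref{e:B} in the sense of distributions. We write $f\in C^\beta$ if $f$ is H\"older continuous with exponent $\beta$ in $(t,x)$, and $f\in C_z^\gamma$ if
\[
\sup_{t,y}\ \sup_{z\ne z'}\frac{|f(t,y,z)-f(t,y,z')|}{|z-z'|^\gamma}<\infty .
\]

For the Euler equations, the H\"older threshold for conservation of energy is $1/3$, as Onsager predicted. Conservation above this exponent was proved by Constantin, E and Titi \cite{CET}. De Lellis and Sz\'ekelyhidi \cite{DS} introduced the convex integration scheme that produces continuous counterexamples. The exponents below $1/5$ were reached in \cite{I1,BDIS}, and those below $1/3$ by Isett \cite{I2}; see also \cite{BDSV}. Giri and Radu \cite{GR} settled the two-dimensional case. Onsager-type theorems for the inviscid Boussinesq equations are due to Miao, Nie and Ye \cite{MNY} in three dimensions and to Koley \cite{Ko} in two.

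Much less is known in the presence of vertical viscosity. Tao and Zhang \cite{TZ} constructed nonzero solutions of \eqref{e:B} with compact support in time and
\[
v\in C^{\frac1{55}-\varepsilon}\cap C_z^{\frac1{19}-\varepsilon},\qquad
\theta\in C^{\frac1{45}-\varepsilon}\cap C_z^{\frac1{15}-\varepsilon}.
\]
Luo and Xin \cite{LX} obtained $v\in C^{\frac1{21}-\varepsilon}\cap C_z^{\frac1{10}-\varepsilon}$ for the system without temperature, and a weak approximation theorem with the same exponents for the Prandtl system. As noted in \cite{TZ}, the problem concerns solutions which depend on $z$. The planar Euler flows of \cite{GR} solve \eqref{e:B} with $\theta=0$ and any exponent below $1/3$, but the viscosity does not act on them, and their weak limits are independent of $z$. To our knowledge, \cite{TZ,LX} contain the best exponents so far for $z$-dependent solutions with compact support in time. We prove the following result.

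\begin{theorem}\label{t:main}
Let $(\bar v,\bar\theta)\in C_c^\infty(\R\times\T^3;\R^3\times\R)$ have zero mean over $\T^3$ at each time, and let $\dv\bar v=0$. Let $E\subset\R$ be a compact set such that $(\bar v,\bar\theta)$ solves \eqref{e:B}, with some pressure, for $t\notin E$; for instance, $E$ may be its support in time. Then for every $\varepsilon>0$ there is a weak solution $(v,p,\theta)\in C_c(\R\times\T^3)$ of \eqref{e:B} such that
\begin{itemize}
\item[(i)] $v,\theta\in C^\beta\cap C_z^\gamma$ and $p\in C^\beta$ for all $\beta<\frac15$ and all $\gamma<\frac12$;
\item[(ii)] $(v,\theta)(t)=(\bar v,\bar\theta)(t)$ whenever $\dist(t,E)\ge\varepsilon$;
\item[(iii)] for every $t$ and every $\Phi\in C^\infty(\T^3;\R^4)$,
\[
\Big|\int_{\T^3}(v-\bar v,\theta-\bar\theta)(t)\cdot\Phi\,dx\Big|\le\varepsilon\|\nabla\Phi\|_{L^1}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (iii), if a component of $(\bar v,\bar\theta)$ depends on $z$ and $\varepsilon$ is small, then so does the same component of $(v,\theta)$. The conditions on the mean and the divergence are necessary, since every solution with compact support in time satisfies them.
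\end{remark}

\begin{remark}
The initial value of any smooth solution on $[0,T]$ with zero mean admits infinitely many global weak solutions with the regularity (i). Indeed, multiply the smooth solution by a cutoff in $C_c^\infty(0,T)$ equal to $1$ near $T/2$, and add any field as in Theorem \ref{t:main} supported in $\{t>T\}$. Apply the theorem to the sum, and paste the result to the smooth solution at $t=T/2$.
\end{remark}

The argument of \cite{CET} gives the following restrictions in the other direction. See also \cite{Li} for a related criterion in two dimensions.

\begin{proposition}\label{p:rigid}
Let $(v,p,\theta)$ be a weak solution with compact support in time, and let $Y=(v,\theta)\in C^\beta$. If $\beta>\frac13$, then $Y=0$. If $0<\beta\le\frac13$, then
\[
\|Y(t,y,z+h)-Y(t,y,z)\|_{L^2(\R\times\T^3)}\le C|h|^{\frac{2\beta}{1-\beta}}\qquad(|h|\le1).
\]
\end{proposition}

\begin{remark}
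At $\beta=1/5$ the last exponent is $1/2$. Thus Theorem \ref{t:main} attains, in the uniform norm, the vertical regularity that the energy estimate gives in $L^2$. The theorem does not reach Onsager's exponent: we do not know whether it holds for any $\beta\in[\frac15,\frac13]$. An extension to all $\beta<1/3$ would require almost one full vertical derivative in $L^2$. We also note that the pressure is smooth in \cite{TZ}, whereas our building blocks carry a pressure of their own.
\end{remark}

As in \cite{LX,TZ}, our perturbations oscillate only in the horizontal variables. The main new ingredient is an explicit correction of a cellular flow by two Lipschitz shear flows (Lemma \ref{l:cell}). It allows the cellular pattern to stay at rest in a current of speed $|c|$, with an error quadratic in $c$. The phases therefore need not follow the fluid, and are not tilted by its vertical shear. The search for profiles with controlled dependence on the mean velocity goes back to \cite{DS,BDIS}; see the survey \cite{DSs}. Vortices moving relative to the fluid were used, for a different purpose, in \cite{BCK}.

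We combine this with several known ideas. Waves are separated in time by a temporal corrector, as in \cite{CL,GR}. The cutoffs are transported by the coarse flow, as in \cite{I1,LX}. Scalars are carried by moving blobs, as in \cite{MS,BCD}. The frequency ratios grow slowly, as in \cite{I3}, so that one solution has all the exponents in (i).

\section{Setup and plan of the paper}

We write $Y=(v,\theta)\in\R^4$ and $u=(v_1,v_2)$. The subscript $h$ denotes horizontal components or derivatives, and $\nabla_h^\perp=(-\partial_{y_2},\partial_{y_1})$. Divergences of matrices are taken row by row. Set
\[
\cE(Y,p):=\partial_tY+\dv(Y\otimes v)+(\nabla p-\theta e_3,0)-\partial_{zz}Y .
\]

\begin{definition}
Let $Y$ be bounded and Lipschitz on $\R\times\T^3$, and let the function $p$ and the $4\times3$ matrix $R$ be bounded and measurable. We say that $(Y,p,R)$ solves the \emph{Boussinesq--stress system} if, in the sense of distributions,
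\begin{equation}\label{e:BS}
\cE(Y,p)=\dv R,\qquad\dv v=0.
\end{equation}
No symmetry of $R$ is required.
\end{definition}

\subsection{Norms and the main proposition}

We denote by $\|f\|_0$ the largest space-time $L^\infty$ norm of the components of $f$. A $4\times3$ matrix $R$ consists of a $2\times2$ block $R_{hh}$, a column $R_{h3}\in\R^2$, and the rows $(R_{ih},R_{i3})$, $i=3,4$. The vertical fluxes of the two scalars $v_3$ and $\theta$ will be allowed to be larger than the other entries. Accordingly, we put
\[
[R]_K:=\max\big\{\|(R_{hh},R_{h3},R_{3h},R_{4h})\|_0,\ K^{-2}\|(R_{33},R_{43})\|_0\big\}.
\]
In the next statement $\rho$ is an amplitude, while $\Lambda$ and $\mu$ are a horizontal and a vertical frequency.

\begin{proposition}\label{p:main}
There are absolute constants $m,K_*$ with the following property. Let $K\ge K_*$ and $L=(\log K)^m$, and let $\rho,\mu,\Lambda>0$ satisfy
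\begin{equation}\label{e:I0}
\max\{1,\rho\}\le\mu,\qquad K^{20}\mu^2\le\rho\Lambda,\qquad\log\Lambda\le(\log K)^3 .
\end{equation}
Suppose that $(Y,p,R)$ solves \eqref{e:BS}, that $E\subset\R$ is compact, and that
\begin{gather}
\|Y\|_0\le\mu,\qquad[R]_K\le\rho^2,\qquad\|\nabla_hp\|_0\le K^2\rho^2\Lambda,\label{e:I1}\\
\|\nabla_hu\|_0\le\rho\Lambda,\quad\|\partial_zu\|_0\le\rho\mu,\quad
\|\nabla_hY\|_0\le K^2\rho\Lambda,\quad\|\partial_zY\|_0\le K^2\rho\mu,\label{e:I2}\\
R(t)=0\quad\text{and}\quad|\nabla Y(t)|\le\rho\mu\qquad\text{for }t\notin E.\label{e:I3}
\end{gather}
Then there is a solution $(\tilde Y,\tilde p,\tilde R)$ of \eqref{e:BS} for which \eqref{e:I0}--\eqref{e:I3} hold with
\begin{equation}\label{e:new}
\tilde K=2K,\quad\tilde\rho=\frac{L\rho}K,\quad\tilde\mu=K^2\mu,\quad\tilde\Lambda=K^5\Lambda,\quad
\tilde E=\Big\{t:\dist(t,E)\le\frac3{\rho\mu}\Big\}.
\end{equation}
Moreover, $\tilde Y(t)=Y(t)$ for $t\notin\tilde E$, and
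\begin{equation}\label{e:incr}
\|\tilde Y-Y\|_0\le LK\rho,\qquad\tilde Y-Y=\dv G\quad\text{with}\quad\|G\|_0\le L\rho/\mu .
\end{equation}
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{t:main}]
Put
\[
Y_0=(\bar v,\bar\theta),\qquad p_0=\Delta^{-1}\big(\partial_z\bar\theta-\dv\dv(\bar v\otimes\bar v)\big),\qquad R_0=\nabla\Delta^{-1}\cE(Y_0,p_0).
\]
The field $\cE(Y_0,p_0)$ has zero mean and vanishes for $t\notin E_0:=E$. Hence \eqref{e:BS} holds, and $R_0(t)=0$ for $t\notin E_0$. Take $\rho_0=1+\|R_0\|_0$, $\mu_0=K_0$ and $\Lambda_0=K_0^{22}$. For large $K_0$, conditions \eqref{e:I0}--\eqref{e:I3} are satisfied. Iterating Proposition \ref{p:main}, we obtain $(Y_q,p_q,R_q)$ with parameters $K_q=2^qK_0$, $L_q,\rho_q,\mu_q,\Lambda_q,E_q$.

Let $\Pi_q=K_0\cdots K_{q-1}$. Then $\log\Pi_q$ grows like $q^2$, while $\log K_q$ and $\log(L_0\cdots L_q)$ grow at most like $q\log q$. Therefore
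\[
\rho_q=\Pi_q^{-1+o(1)},\qquad\mu_q=\Pi_q^{2+o(1)},\qquad\Lambda_q=\Pi_q^{5+o(1)},
\]
and the increments $\delta_q=Y_{q+1}-Y_q$ satisfy
\[
\|\delta_q\|_0\le\Pi_q^{-1+o(1)},\qquad\|\nabla_h\delta_q\|_0\le\Pi_q^{4+o(1)},\qquad\|\partial_z\delta_q\|_0\le\Pi_q^{1+o(1)} .
\]
Thus $Y_q$ converges uniformly to a continuous field $Y=(v,\theta)$. By interpolation, $Y\in L^\infty_tC_x^\beta\cap C_z^\gamma$ for all $\beta<1/5$ and $\gamma<1/2$.

Since $\|R_q\|_0\le K_q^2\rho_q^2\to0$, the limit satisfies $\dv v=0$, the temperature equation, and the momentum equation tested against divergence-free fields. It therefore solves \eqref{e:B} with
\[
p=\Delta^{-1}\big(\partial_z\theta-\dv\dv(v\otimes v)\big),
\]
and $p\in L_t^\infty C_x^\beta$ by the Schauder estimates.

For the regularity in time, fix $\beta<1/5$ and $0<\tau<1$. Let $Y^\tau$ be the mollification of $Y$ at scale $\tau$ in $y$ and $\tau^{1/2}$ in $z$. Since $Y\in C_z^{2\beta}$, we have $\|Y-Y^\tau\|_0\le C\tau^\beta$ and $\|\partial_{zz}Y^\tau\|_0\le C\tau^{\beta-1}$. The mollified equations then give $\|\partial_tY^\tau\|_0\le C\tau^{\beta-1}$. Choosing $\tau=|t-t'|$, we conclude that $Y\in C^\beta$. For $0<\alpha<\beta$, interpolation and the Schauder estimates give $\|p(t)-p(t')\|_{C^\alpha_x}\le C|t-t'|^{\beta-\alpha}$. This proves (i).

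Finally, for large $K_0$, \eqref{e:new} yields
\[
\sum_q\frac3{\rho_q\mu_q}\le\frac6{K_0},\qquad\sum_q\frac{L_q\rho_q}{\mu_q}\le\frac{2\rho_0(\log K_0)^m}{K_0}.
\]
Both sums tend to zero as $K_0\to\infty$. This gives (ii), (iii) and the compact support.
\end{proof}

\subsection{Outline of the construction}

We rescale so that the stress and the gradient of $u$ have size one. The goal is to reduce the stress to $K^{-2}$. Space-time is divided into cells of diameter $K^{-1}$ and duration $K^{-2}$. In a cell, the fluid moves relative to the centre with a velocity $c$ of size $K^{-1}$.

The horizontal stress is cancelled by cellular flows of amplitude $1$ and frequency $K^4$. Their phases follow the centre of the cell and do not depend on $z$. This alone would leave a transport error of size $|c|$, which the shear corrections reduce to $|c|^2=K^{-2}$. Vertical derivatives fall only on the amplitudes and cost a factor $K$. For comparison, a phase transported by the fluid would cost $K^2$.

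The fluxes of $v_3$ and $\theta$ are cancelled by blobs of amplitude $K$ and frequency $K^5$, moving at speed $K^{-1}$. The velocity that carries them is so small that it need not solve any equation. The large amplitude of the blobs explains the factors $K^2$ in \eqref{e:I2} and in $[R]_K$.

Section \ref{s:pre} contains the tools. In Section \ref{s:moll} we regularize the given solution. In Section \ref{s:slow} we add a corrector which replaces the stress by a sum of pieces with disjoint supports. The waves are defined in Section \ref{s:fast}, the new stress is estimated in Section \ref{s:est}, and Proposition \ref{p:main} is proved in Section \ref{s:proof}. Section \ref{s:rigid} contains the proof of Proposition \ref{p:rigid}.

\section{Preliminaries}\label{s:pre}

\subsection{Rescaling and notation}

Assume the hypotheses of Proposition \ref{p:main}. We take $(\rho\Lambda t,\Lambda y,\mu z)$ as new variables and $(Y/\rho,p/\rho^2,R/\rho^2)$ as new unknowns, without changing their names. The torus now has horizontal periods $2\pi\Lambda$ and vertical period $2\pi\mu$. Put
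\[
r=\frac\mu\Lambda,\qquad\nu=\frac{\mu^2}{\rho\Lambda},\qquad\omega=\frac1{\rho\Lambda}.
\]
Until we undo the scaling in Section \ref{s:proof}, we use the notation
\[
\partial=(\nabla_h,\partial_z),\qquad\nabla=(\nabla_h,r\partial_z),\qquad\dv=\nabla\cdot,\qquad\Delta=\nabla\cdot\nabla .
\]
Then \eqref{e:BS} keeps its form, with
\[
\cE(Y,p)=\partial_tY+\dv(Y\otimes v)+(\nabla p-\omega\theta e_3,0)-\nu\partial_{zz}Y .
\]
The hypotheses give
\begin{gather}
r,\ \nu,\ \omega,\ r\|Y\|_0\le K^{-20},\label{e:small}\\
\|\partial u\|_0\le1,\qquad\|\partial Y\|_0\le K^2,\qquad\|\nabla_hp\|_0\le K^2,\qquad[R]_K\le1,\label{e:unit}
\end{gather}
and $R=0$, $|\partial Y|\le1$ for $t\notin E$.

We write $f=O(B)$ if $\|f\|_0\le C(\log K)^CB$ with an absolute constant $C$. We write $f\in\cS(B)$ if $\partial^\alpha f=O(BK^{|\alpha|})$ for every spatial multi-index $\alpha$, with constants depending only on $\alpha$. This class requires no regularity in time. The product of elements of $\cS(B)$ and $\cS(B')$ lies in $\cS(BB')$.

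A matrix $S$ is \emph{negligible} if $[S]_K=O(K^{-2})$, that is, if $S_{33},S_{43}=O(1)$ and all other entries are $O(K^{-2})$. Two $\R^4$-valued distributions are \emph{equivalent}, written $\equiv$, if they differ by the divergence of a negligible matrix. We use the same terms for individual rows. For example,
\begin{equation}\label{e:press}
\cE(Y,p+P)\equiv\cE(Y,p)+(\nabla_hP,0,0)\qquad\text{if }P=O(1).
\end{equation}
Our aim is to achieve $\cE(\tilde Y,\tilde p)\equiv0$.

\subsection{Singular integrals and oscillatory terms}

\begin{lemma}\label{l:CZ}
Let $T$ be a Fourier multiplier in $\nabla$, or in $\nabla_h$, whose symbol is a fixed function, homogeneous of degree zero, smooth away from the origin and zero at the origin. If $f\in\cS(B)$, then $Tf\in\cS(B)$. If $T$ is a multiplier in $\nabla_h$ and $\nabla_hu=O(1)$, then also $[u\cdot\nabla_h,T]f=O(B)$.
\end{lemma}

\begin{proof}
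Work in the variables $(y,z/r)$, or in $y$ for fixed $z$. All periods are then $2\pi\Lambda$, so nonzero frequencies have length at least $1/\Lambda$. A dyadic decomposition gives $T=\sum T_k$, summed over $2^k\ge1/(4\Lambda)$. Here $T_k$ is convolution on $\R^d$ with $g_k=2^{kd}g(2^k\cdot)$, where $g$ is a Schwartz function of integral zero. Hence
\[
\|T_kf\|_0\le C\min\{\|f\|_0,2^{-k}\|\partial f\|_0\}.
\]
The sum is $O(B)$, because $\log(K\Lambda)\le2(\log K)^3$. The same applies to the derivatives of $f$. Finally,
\[
[u\cdot\nabla_h,T_k]f(y)=\int_{\R^2}g_k(y-y')\,(u(y)-u(y'))\cdot\nabla_hf(y')\,dy' .
\]
Estimating this directly, and also after an integration by parts, we bound it by $C\|\nabla_hu\|_0$ times the same minimum.
\end{proof}

\begin{lemma}\label{l:osc}
Let $\xi=\lambda(y-y_*(t))$. Let $a\in\cS(B)$ be supported, at each time, in a coordinate chart in which $\xi$ is defined.
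\begin{itemize}
\item[(i)] If $V$ is a fixed bounded periodic vector field on $\R^2$ with zero divergence and zero mean, then $\dv_h(aV(\xi))=\dv_hO(BK/\lambda)$.
\item[(ii)] If $f$ is a fixed smooth periodic function with zero mean, $\lambda=K^5$ and $B\le K^2$, then $r\partial_z(af(\xi))=\dv O(K^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), write $V=\nabla_\xi^\perp g$ with $g$ periodic. Then $\dv_h(aV(\xi))=-\lambda^{-1}\dv_h(g(\xi)\nabla_h^\perp a)$. In (ii), write $f=\dv_\xi g$ with $g$ a periodic vector field. Then
\[
r\partial_z(af(\xi))=\dv_h\big(\lambda^{-1}r\,\partial_za\,g(\xi)\big)-r\partial_z\big(\lambda^{-1}\nabla_ha\cdot g(\xi)\big).\qedhere
\]
\end{proof}

\subsection{The effect of a perturbation}

All our perturbations are given by potentials. The next lemma isolates the terms that are not negligible.

\begin{lemma}\label{l:pert}
Suppose that $\dv v=0$ and
\begin{equation}\label{e:base}
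\partial u=O(1),\qquad\partial Y=O(K^2),\qquad rY=O(K^{-20}),
\end{equation}
and put $D_t=\partial_t+u\cdot\nabla_h$. Given a function $\psi$ and $\R^3$-valued fields $H_3,H_4,N$, set
\begin{equation}\label{e:Z}
w=\nabla_h^\perp\psi,\quad\vartheta_i=\dv H_i,\quad n=r\partial_zN,\qquad
Z=(w+n_h,\ \vartheta_3+n_3,\ \vartheta_4).
\end{equation}
Assume that the potentials and their first spatial derivatives are Lipschitz, that $\dv(Z_1,Z_2,Z_3)=0$, and that
\[
\psi,\ H_{ih}=O(K^{-2}),\qquad H_{i3}=O(1),\qquad w,\ \vartheta_i,\ \partial_z(\psi,H_i,N),\ \partial_{zz}(\psi,H_i,N)=O(K^2).
\]
Then $\delta\cE=\cE(Y+Z,p)-\cE(Y,p)$ satisfies, for $i=3,4$,
\begin{align}
\delta\cE_h&\equiv\nabla_h^\perp D_t\psi+\dv_h(w\otimes w)+r\partial_z\big(\vartheta_3w-\psi\nabla_h^\perp Y_3\big)+\partial_tn_h,\label{e:dEh}\\
\delta\cE_i&\equiv\dv D_tH_i+\dv_h\big(\vartheta_iw-\psi\nabla_h^\perp Y_i\big)+r\partial_z(\vartheta_3\vartheta_i)+\delta_{i3}\partial_tn_3 .\label{e:dEi}
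\end{align}
Moreover, in the two horizontal rows,
\begin{equation}\label{e:swap}
r\partial_z\partial_tH_{3h}\equiv r\partial_zD_tH_{3h}.
\end{equation}
\end{lemma}

\begin{proof}
Put $H_1=(0,-\psi,0)$, $H_2=(\psi,0,0)$ and $N_4=n_4=0$. Write $\vartheta_i=\dv H_i$ for $1\le i\le4$, so that $w=(\vartheta_1,\vartheta_2)$. The products in $\delta\cE$ that contain $n$ are divergences of terms $O(K^{-16})$. By \eqref{e:small}, the viscous term $\dv(\nu\partial_{zz}H_i)+r\partial_z(\nu\partial_{zz}N_i)$ and the buoyancy term $\dv(\omega H_4)$ are equivalent to zero. Hence, for $1\le i\le4$,
\[
\delta\cE_i\equiv(\partial_t+v\cdot\nabla)\vartheta_i+\dv_h(Y_iw)+r\partial_z(Y_i\vartheta_3)
+\dv_h(\vartheta_iw)+r\partial_z(\vartheta_i\vartheta_3)+\partial_tn_i .
\]
For the first three terms we use the identities
\begin{align*}
(\partial_t+v\cdot\nabla)\vartheta_i&=\dv\big(D_tH_i+rv_3\partial_zH_i-H_i\cdot\nabla v\big),\\
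\dv_h(Y_iw)&=-\dv_h(\psi\nabla_h^\perp Y_i),\\
r\partial_z(Y_i\vartheta_3)&=\dv\big(r\partial_z(Y_iH_3)\big)-r\partial_z(H_3\cdot\nabla Y_i),
\end{align*}
the first of which follows from $\dv v=0$. The vectors $rv_3\partial_zH_i$ and $r\partial_z(Y_iH_3)$ are $O(K^{-18})$. Furthermore,
\[
H_i\cdot\nabla u=O(K^{-2}),\qquad\psi\nabla_hu=O(K^{-2}),\qquad H_i\cdot\nabla Y=O(1).
\]
Thus the third line is equivalent to zero for every $i$, and the second is equivalent to zero for $i=1,2$. The vector $H_i\cdot\nabla v$ is negligible for $i=3,4$. For $i=1,2$ only its third component $\psi(\nabla_h^\perp Y_3)_i$ remains. This proves \eqref{e:dEh} and \eqref{e:dEi}. Finally, \eqref{e:swap} follows from
\[
r\partial_z(u\cdot\nabla_hH_{3h})=\dv_h\big(r\partial_z(H_{3h}\otimes u)\big)-r\partial_z(H_{3h}\dv_hu).\qedhere
\]
\end{proof}

\subsection{Cellular flows in a current}

Set
\[
\Sigma_1=-\Sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
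\Sigma_2=-\Sigma_4=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathbb J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Every symmetric trace-free $2\times2$ matrix $A$ satisfies, for every $B\in\R$,
\begin{equation}\label{e:decomp}
\sum_{k=1}^4\Big(B-\frac14A:\Sigma_k\Big)\Sigma_k=-A .
\end{equation}
In the following lemma all derivatives are taken in $\xi\in\R^2$. Note that $\dv(f\mathbb J)=\nabla^\perp f$.

\begin{lemma}\label{l:cell}
For each $k\in\{1,2,3,4\}$ there are functions $\Psi_0,\Psi_1,\Psi_2\in C^{1,1}(\R^2)$ and Lipschitz functions $P_0,P_1,P_2$, periodic with respect to a common lattice, such that, with $W_l=\nabla^\perp\Psi_l$, the matrices
\begin{align*}
\Omega_0&=W_0\otimes W_0+P_0\Id-\Sigma_k,\\
\Omega_l&=(\partial_l\Psi_0)\mathbb J+W_0\otimes W_l+W_l\otimes W_0+P_l\Id\qquad(l=1,2)
\end{align*}
have zero divergence and zero mean.
\end{lemma}

\begin{proof}
Let $k=1$ and $\Psi_0=\sqrt{8/7}\,\sin3\xi_1\sin4\xi_2$, so that $\Delta\Psi_0=-25\Psi_0$. Then
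\[
W_0\cdot\nabla W_0=\tfrac12\nabla\big(|W_0|^2+25\Psi_0^2\big).
\]
The mean of $W_0\otimes W_0$ is $\frac27\operatorname{diag}(16,9)$, whose trace-free part is $\Sigma_1$. We may thus take $P_0=-\frac12(|W_0|^2+25\Psi_0^2)$ plus a suitable constant.

For $l=1,2$ put $V_l=e_l+W_l$. Then
\begin{equation}\label{e:lin}
\dv\Omega_l=V_l\cdot\nabla W_0+W_0\cdot\nabla V_l+\nabla P_l .
\end{equation}
Let $U(\xi_1)$ be the $\frac\pi3$-periodic function of mean $1$ which is a constant multiple of $\cos5(\xi_1-\frac\pi6)$ on $[0,\frac\pi3]$. It exists because $\sin\frac{5\pi}6\ne0$. It is Lipschitz, and $U''=-25U$ outside $\frac\pi3\Z$. Define
\[
\Psi_2=\int_0^{\xi_1}(U-1),\qquad P_2=U'\Psi_0-U\partial_1\Psi_0,
\]
so that $V_2=Ue_2$. Since $\Psi_0$ vanishes on the lines where $U'$ jumps, $P_2$ is Lipschitz. It is therefore enough to evaluate \eqref{e:lin} away from these lines. There
\begin{align*}
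V_2\cdot\nabla W_0+W_0\cdot\nabla V_2&=\big(-U\partial_2^2\Psi_0,\ U\partial_1\partial_2\Psi_0-U'\partial_2\Psi_0\big),\\
\nabla P_2&=\big(-25U\Psi_0-U\partial_1^2\Psi_0,\ U'\partial_2\Psi_0-U\partial_1\partial_2\Psi_0\big),
\end{align*}
and the sum vanishes. Each term of $\Omega_2$ is a function of $\xi_1$ times $\sin4\xi_2$ or $\cos4\xi_2$. Hence $\Omega_2$ has zero mean.

Similarly, let $\hat U(\xi_2)$ be the $\frac\pi4$-periodic function of mean $1$ which is a multiple of $\cos5(\xi_2-\frac\pi8)$ on $[0,\frac\pi4]$; here we use $\sin\frac{5\pi}8\ne0$. The same computation applies to
\[
\Psi_1=-\int_0^{\xi_2}(\hat U-1),\qquad P_1=\hat U\partial_2\Psi_0-\hat U'\Psi_0,\qquad V_1=\hat Ue_1 .
\]

For $k=2,3,4$, rotate the construction by the angle $(k-1)\pi/4$. This turns $\Sigma_1$ into $\Sigma_k$ and preserves $\mathbb J$. The conditions on $\Omega_l$ are linear in $(e_l,\Psi_l,P_l)$, so linear combinations of the two rotated corrections give those for $e_1$ and $e_2$.
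\end{proof}

\section{The construction of $Y^0,p^0,R^0$}\label{s:moll}

Let $f_\varphi$ denote the convolution in $x$ with a standard even mollifier $\varphi$ at scale $K^{-1}$. We use the commutator estimate of \cite{CET}, in the form given in \cite{BDSV}:
\begin{equation}\label{e:CET}
\|\partial^\alpha(f_\varphi g_\varphi-(fg)_\varphi)\|_0\le C_\alpha K^{|\alpha|-2}\|\partial f\|_0\|\partial g\|_0 .
\end{equation}
We also have $Y_\varphi-Y=\partial\cdot G^0$, where
\begin{equation}\label{e:G0}
G^0=-\int_0^1\!\!\int\varphi(x')\,Y(x-\tau x')\otimes x'\,dx'\,d\tau,\qquad\|G^0\|_0\le CK^{-2}\|\partial Y\|_0 .
\end{equation}
The bound holds because $\int\varphi(x')x'\,dx'=0$. Both estimates are valid at each fixed time.

Choose a smooth function $0\le\eta(t)\le1$ with $|\eta'|\le r$, equal to $1$ for $\dist(t,E)\le1/r$ and to $0$ for $\dist(t,E)\ge3/r$. In the present variables, $\tilde E=\{\dist(t,E)\le3/r\}$. Set
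\[
Y^0=Y+\eta(Y_\varphi-Y),\qquad p^0=p+\eta(p_\varphi-p).
\]
Then $\dv v^0=0$ and $\cE(Y^0,p^0)=\dv R^0$, with
\begin{align*}
R^0={}&R_\varphi+\eta\big(Y_\varphi\otimes v_\varphi-(Y\otimes v)_\varphi\big)\\
&-\eta(1-\eta)(Y_\varphi-Y)\otimes(v_\varphi-v)+\eta'G^0\operatorname{diag}(1,1,r^{-1}).
\end{align*}
The bounds \eqref{e:small} and \eqref{e:unit} on $Y$ and $p$ remain true for $Y^0$ and $p^0$, and $Y^0-Y=O(K)$. Since $R=0$ and $|\partial Y|\le1$ outside $E$,
\begin{equation}\label{e:outside}
R^0=O(K^{-2})\qquad\text{for }t\notin E.
\end{equation}

The grid $K^{-2}\Z$ divides $\R$ into closed intervals. On those that do not meet $E$ we make no further change. In the rest of this section and in Sections \ref{s:slow}--\ref{s:est}, we work on one interval $I=[t_0,t_0+K^{-2}]$ that meets $E$. There $\eta=1$, so \eqref{e:unit} and \eqref{e:CET} give
\begin{equation}\label{e:moll}
\partial u^0\in\cS(1),\qquad\partial Y^0\in\cS(K^2),\qquad R^0_{33},R^0_{43}\in\cS(K^2),
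\end{equation}
and the other entries of $R^0$ belong to $\cS(1)$.

We may also assume that the upper $3\times3$ block of $R^0$ is symmetric on $I$. Indeed, write it as $A+R^0_{33}e_3\otimes e_3$ with $A\in\cS(1)$, put $f=\Delta^{-1}\dv A$, and replace $A$ by $\nabla f+(\nabla f)^T-(\dv f)\Id$. This matrix has the same divergence as $A$, and it lies in $\cS(1)$ by Lemma \ref{l:CZ}.

Let $D_t^0=\partial_t+u^0\cdot\nabla_h$. The horizontal equations give
\begin{equation}\label{e:acc}
D_t^0u^0=(\dv R^0)_h-\nabla_hp^0-rv_3^0\partial_zu^0+\nu\partial_{zz}u^0=O(K^2).
\end{equation}

\section{The construction of $Y^1,p^1$}\label{s:slow}

\subsection{Averages along the flow and partitions of unity}

Let $X(t,x)$ be the flow of the vector field $(u^0,0)$, with $X(t_0,x)=x$. It preserves $z$. Since $\partial u^0\in\cS(1)$ and $|I|=K^{-2}$, Gr\"onwall's inequality gives $\partial X,\partial(X^{-1})\in\cS(1)$. Hence composition with $X$ or $X^{-1}$ preserves each class $\cS(B)$. Define
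\[
(\cA f)(t,X(t,x))=K^2\int_If(\tau,X(\tau,x))\,d\tau,\qquad
(\cI f)(t,X(t,x))=\int_{t_0}^tf(\tau,X(\tau,x))\,d\tau .
\]
For $f\in\cS(B)$ we have
\begin{equation}\label{e:AI}
\cA f\in\cS(B),\qquad\cI f\in\cS(BK^{-2}),\qquad D_t^0\cA f=0,\qquad D_t^0\cI f=f .
\end{equation}
If $\cA f=0$, then $\cI f$ vanishes at both endpoints of $I$.

Take a rectangular grid of points $x_j$ in the torus, with mesh sizes between $K^{-1}$ and $2K^{-1}$ and an even number of points in each direction. Let $[j]\in\{0,1\}^3$ be the parity of the index $j$. Choose cutoffs $\zeta_j,\tilde\zeta_j\in\cS(1)$, supported within three quarters of a mesh size from $x_j$ in each coordinate, with $\sum_j\zeta_j^2=1$ and $\tilde\zeta_j=1$ near $\supp\zeta_j$. Regard them as data at time $t_0$, and extend them to $I$ by $D_t^0\zeta_j=D_t^0\tilde\zeta_j=0$.

Divide $I$ into $56$ equal subintervals, labelled by $(k,\iota)\in\{1,\dots,7\}\times\{0,1\}^3$. By rescaling fixed functions, choose smooth $g_{k,\iota}(t)$ and $\tilde g_{k,\iota}(t)$, supported in the interior of the corresponding subinterval, with $K^2\int g_{k,\iota}^2\,dt=1$ and $\tilde g_{k,\iota}=1$ near $\supp g_{k,\iota}$. Set
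\[
\sigma_{kj}=g_{k,[j]}\zeta_j,\qquad\tilde\sigma_{kj}=\tilde g_{k,[j]}\tilde\zeta_j .
\]
The functions $\tilde\sigma_{kj}$ have pairwise disjoint supports, and $\tilde\sigma_{kj}=1$ near $\supp\sigma_{kj}$. Moreover,
\begin{equation}\label{e:cut}
\sigma_{kj},\tilde\sigma_{kj}\in\cS(1),\qquad D_t^0\sigma_{kj},\ D_t^0\tilde\sigma_{kj}=O(K^2),
\end{equation}
and, for each $k$,
\begin{equation}\label{e:avg}
\cA\Big(f\sum_j\sigma_{kj}^2\Big)=f\qquad\text{whenever }D_t^0f=0 .
\end{equation}

\subsection{The amplitudes}

We now define the amplitudes of the waves, together with a $4\times3$ matrix $M$ that will be their mean stress. The order matters: the corrector for the horizontal stress creates horizontal fluxes of the scalars, and the waves that cancel those create vertical fluxes.

\subsubsection{Horizontal stress}
Let $\mathring R$ be the trace-free part of $R^0_{hh}$, and let $B_1=1+\|\mathring R\|_0$. For $1\le k\le4$ put
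\[
a_k=\Big(B_1-\frac14\cA\mathring R:\Sigma_k\Big)^{1/2},\qquad
M_{hh}=\sum_{k=1}^4\sum_j\sigma_{kj}^2a_k^2\Sigma_k,\qquad F=\mathring R+M_{hh}.
\]
The radicand is at least $1$, so $a_k,F\in\cS(1)$. By \eqref{e:decomp} and \eqref{e:avg}, $\cA F=0$. The horizontal Helmholtz decomposition reads
\begin{equation}\label{e:helm}
\dv_hF=\nabla_h^\perp T_1F+\nabla_hT_2F,\qquad T_1=\Delta_h^{-1}\nabla_h^\perp\cdot\dv_h,\quad T_2=\Delta_h^{-1}\dv_h\dv_h .
\end{equation}
Define $\psi=-T_1\cI F$. We apply Lemma \ref{l:CZ} to $\cI F$ and to $\nabla_h\cI F$, noting that $D_t^0\nabla_h\cI F\in\cS(K)$. This gives
\begin{equation}\label{e:psi}
\psi\in\cS(K^{-2}),\qquad D_t^0\psi=-T_1F+O(K^{-2}),\qquad D_t^0\nabla_h\psi=O(K).
\end{equation}

\subsubsection{Horizontal fluxes of the scalars}
Let $d_5=(1,0)$, $d_6=(0,1)$ and $d_7=0$. For $i=3,4$ put
\[
J_i=R^0_{ih}-\psi\nabla_h^\perp Y_i^0\in\cS(1),\qquad
s^i_{kj}=-K\sigma_{kj}^2\,\cA J_i\cdot d_k\qquad(k=5,6).
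\]

\subsubsection{Vertical fluxes of the scalars}
Fix $\chi\in C^\infty(\T^2)$, supported in $\{|\xi|<1/2\}$ and with mean $1/2$. Let $\kappa$ be twice the mean of $\chi^2$. Put
\[
Q_i=R^0_{i3}+\kappa\sum_{k=5}^6\sum_js^3_{kj}s^i_{kj}\in\cS(K^2),\qquad B_2=K^2+\|Q_3\|_0,\qquad b=(B_2-\cA Q_3)^{1/2}.
\]
Since $b\ge K$, we have $b\in\cS(K)$ and $b^{-1}\in\cS(K^{-1})$. Set
\[
s^3_{7j}=\kappa^{-1/2}\sigma_{7j}b,\qquad s^4_{7j}=-\kappa^{-1/2}\sigma_{7j}b^{-1}\cA Q_4 .
\]
By \eqref{e:AI} and \eqref{e:cut},
\begin{equation}\label{e:s}
s^i_{kj}\in\cS(K),\qquad D_t^0s^i_{kj}=O(K^3)\qquad(k=5,6,7).
\end{equation}
We complete the matrix $M$ by
\begin{equation}\label{e:M}
M_{ih}=K^{-1}\sum_{k=5}^7\sum_js^i_{kj}d_k,\qquad M_{i3}=\kappa\sum_{k=5}^7\sum_js^3_{kj}s^i_{kj},\qquad M_{h3}=M_{3h},
\end{equation}
and define the $\R^3$-valued fields
\[
F_i=\big(J_i+M_{ih},\ R^0_{i3}+M_{i3}-\delta_{i3}B_2\big)\qquad(i=3,4).
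\]
Then $F_{ih}\in\cS(1)$ and $F_{i3}\in\cS(K^2)$. By \eqref{e:avg},
\[
\cA M_{ih}=-\cA J_i,\qquad\cA F_{33}=\cA Q_3+b^2-B_2,\qquad\cA F_{43}=\cA Q_4-\cA Q_4,
\]
so that $\cA F_i=0$.

\subsection{The corrector}

Set
\[
H_i=-\cI F_i,\qquad f=\Delta^{-1}\dv(2H_{3h},H_{33}),\qquad N=(H_{3h},0)-\nabla f .
\]
Then $H_{ih}\in\cS(K^{-2})$ and $H_{i3},N\in\cS(1)$. Let $w,\vartheta_i,n,Z$ be given by \eqref{e:Z}, and put $Y^1=Y^0+Z$. The velocity part of $Z$ has divergence $r\partial_z\dv(H_3+N)=0$. We have $Z\in\cS(K^{-1})$, and $Z$ vanishes at both endpoints of $I$.

Next,
\[
r\partial_tH_3=-rF_3-ru^0\cdot\nabla_hH_3\in\cS(K^{-18}).
\]
By Lemma \ref{l:CZ}, the function $p_b=r\partial_z\partial_tf$ is bounded, and
\begin{equation}\label{e:n}
\nabla_hp_b=O(K^{-17}),\qquad D_t^0n=O(K^{-17}).
\end{equation}
Put $p_a=\frac12\tr R^0_{hh}+T_2F\in\cS(1)$ and $p^1=p^0-p_a+p_b$.

\begin{lemma}\label{l:slow}
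On $I$ we have $\cE(Y^1,p^1)\equiv-\dv M$. Moreover, with $D_t=\partial_t+u^1\cdot\nabla_h$,
\begin{equation}\label{e:Y1}
\partial u^1\in\cS(1),\quad\partial Y^1\in\cS(K^2),\quad rY^1=O(K^{-20}),\quad\nabla_hp^1=O(K^2),\quad D_tu^1=O(K^2).
\end{equation}
\end{lemma}

\begin{proof}
The bounds follow from $Z\in\cS(K^{-1})$ and from \eqref{e:moll}, \eqref{e:acc}, \eqref{e:psi} and \eqref{e:n}.

Apply Lemma \ref{l:pert} at $Y^0$. Since $w,\vartheta_i=O(K^{-1})$, the quadratic terms in \eqref{e:dEh} and \eqref{e:dEi} are negligible. By \eqref{e:swap},
\[
\partial_tn_h\equiv-r\partial_zF_{3h}-\nabla_hp_b,\qquad\partial_tn_3=-r\partial_zp_b .
\]
Using the symmetry $R^0_{h3}=R^0_{3h}$, together with \eqref{e:helm} and \eqref{e:psi}, we obtain
\begin{align*}
\cE_h(Y^1,p^0+p_b)&\equiv\dv_hR^0_{hh}-\nabla_h^\perp T_1F+r\partial_z(J_3-F_{3h})\\
&=\nabla_hp_a-\dv_hM_{hh}-r\partial_zM_{h3}.
\end{align*}
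Since $B_2$ is constant, we also have, for $i=3,4$,
\[
\cE_i(Y^1,p^0+p_b)\equiv\dv_hJ_i+r\partial_zR^0_{i3}-\dv F_i=-\dv_hM_{ih}-r\partial_zM_{i3}.
\]
It remains to subtract $p_a$ from the pressure and use \eqref{e:press}.
\end{proof}

\section{The construction of $\tilde Y,\tilde p$}\label{s:fast}

For each pair $(k,j)$ we define a wave $Z_{kj}$ of the form \eqref{e:Z} and a pressure $p_{kj}$, both supported in $\supp\tilde\sigma_{kj}$. We then set, on $I$,
\[
\tilde Y=Y^1+\sum_{k,j}Z_{kj},\qquad\tilde p=p^1+\sum_{k,j}p_{kj}.
\]
Fix $(k,j)$ and write $\sigma,\tilde\sigma,s^i,d$ for $\sigma_{kj},\tilde\sigma_{kj},s^i_{kj},d_k$. From now on $\psi,H_i,N,w,\vartheta_i,n$ refer to the wave $Z_{kj}$, and $D_t=\partial_t+u^1\cdot\nabla_h$.

Let $(y_j(t),z_j)=X(t,x_j)$ be the centre of the cell. At time $t$, the support of $\tilde\sigma$ lies within distance $C/K$ of it. So $y-y_j(t)\in\R^2$ is well defined there, and the frequencies below need not satisfy any integrality condition. Put
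\[
c=u^1-\dot y_j(t),\qquad\text{so that}\quad D_t(y-y_j(t))=c .
\]
We have $\dot y_j=u^0(t,y_j,z_j)$, and $\ddot y_j=O(K^2)$ by \eqref{e:acc}. Thus $c=O(K^{-1})$ and $D_tc=O(K^2)$ on $\supp\tilde\sigma$. The operator $D_t-D_t^0=(u^1-u^0)\cdot\nabla_h$ maps $\cS(B)$ to $\cS(B)$. Hence \eqref{e:cut} and \eqref{e:s} remain true with $D_t$ in place of $D_t^0$, and
\begin{equation}\label{e:c}
\tilde\sigma c\in\cS(K^{-1}),\qquad D_t(\tilde\sigma c)=O(K^2).
\end{equation}

\subsection{The cellular waves, $1\le k\le4$}

Take the profiles of Lemma \ref{l:cell}, and put
\[
\xi=K^4(y-y_j(t)),\qquad a=\sigma a_k .
\]
Then $a\in\cS(1)$ and $D_ta=O(K^2)$. Define $H_3=H_4=N=0$ and
\begin{equation}\label{e:wave1}
\psi=K^{-4}\Big(a\Psi_0(\xi)+\sum_{l=1}^2\tilde\sigma c_l\Psi_l(\xi)\Big),\qquad
p_{kj}=a^2P_0(\xi)+\sum_{l=1}^2ac_lP_l(\xi).
\end{equation}
Since $\xi$ does not depend on $z$,
\begin{equation}\label{e:b1}
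Z_{kj}=O(1),\quad\nabla_hZ_{kj}=O(K^4),\quad\partial_zZ_{kj}=O(K),\quad p_{kj}=O(1),\quad\nabla_hp_{kj}=O(K^4).
\end{equation}

\subsection{The scalar waves, $5\le k\le7$}

Fix smooth maps $\Gamma,\Xi:\T^2\to\R^2$ as follows. The map $\Gamma$ is supported in $\{|\xi|<1\}$ and equals $(-\xi_2,\xi_1)$ for $|\xi|\le1/2$. Thus $\nabla_\xi^\perp\Gamma_l=e_l$ on $\supp\chi$. The map $\Xi$ satisfies $\dv_\xi\Xi=\chi-\frac12$. Put
\[
\xi_+=K^5\big(y-y_j(t)-K^{-1}td\big),\qquad\xi_-=K^5\big(y-y_j(t)+K^{-1}td\big)+(\pi,\pi),
\]
and $c_\pm=c\mp K^{-1}d$, so that $D_t\xi_\pm=K^5c_\pm$. The bounds \eqref{e:c} hold for $c_\pm$ too. At least one coordinate of $\xi_--\xi_+$ is identically $\pi$. Hence $\Gamma(\xi_+)$ and $\Gamma(\xi_-)$ have disjoint supports. Define $p_{kj}=0$ and
\begin{equation}\label{e:wave2}
\psi=-K^{-5}\tilde\sigma\sum_\pm c_\pm\cdot\Gamma(\xi_\pm),\qquad
H_i=K^{-5}s^i\big(\Xi(\xi_+)-\Xi(\xi_-),\,0\big),\qquad N=-H_3 .
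\end{equation}
The velocity part of $Z_{kj}$ has divergence $r\partial_z\dv(H_3+N)=0$. By \eqref{e:s} and \eqref{e:c},
\begin{equation}\label{e:b2}
\begin{aligned}
(Z_{kj})_h&=O(K^{-1}),&\nabla_h(Z_{kj})_h&=O(K^4),&\partial_z(Z_{kj})_h&=O(1),\\
Z_{kj}&=O(K),&\nabla_hZ_{kj}&=O(K^6),&\partial_zZ_{kj}&=O(K^2).
\end{aligned}
\end{equation}

\section{Estimates on the new stress}\label{s:est}

The potentials in \eqref{e:wave1} and \eqref{e:wave2} are $O(K^{-4})$, and each derivative in $z$ costs a factor $K$. So Lemma \ref{l:pert} applies to every wave, with $Y^1$ as the underlying field. The terms $\psi\nabla_h^\perp Y_i^1=O(K^{-2})$ are negligible. We compute
\[
\cE^{kj}:=\cE(Y^1+Z_{kj},p^1+p_{kj})-\cE(Y^1,p^1).
\]

\begin{lemma}[The cellular waves]\label{l:w1}
For $1\le k\le4$ we have $\cE_h^{kj}\equiv\dv_h(\sigma^2a_k^2\Sigma_k)$, and $\cE_i^{kj}\equiv0$ for $i=3,4$.
\end{lemma}

\begin{proof}
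The second assertion follows from \eqref{e:dEi} and \eqref{e:press}. By \eqref{e:dEh},
\[
\cE^{kj}_h\equiv\dv_h\big((D_t\psi)\mathbb J+w\otimes w+p_{kj}\Id\big).
\]
We differentiate \eqref{e:wave1}, using \eqref{e:c} and $D_t\xi=K^4c$. The terms quadratic in $c$ are $O(K^{-2})$, so
\[
w=aW_0(\xi)+\sum_{l=1}^2\tilde\sigma c_lW_l(\xi)+O(K^{-3}),\qquad
D_t\psi=\sum_{l=1}^2ac_l(\partial_l\Psi_0)(\xi)+O(K^{-2}).
\]
Since $a\tilde\sigma=a$, it follows that
\[
(D_t\psi)\mathbb J+w\otimes w+p_{kj}\Id=a^2\Sigma_k+a^2\Omega_0(\xi)+\sum_{l=1}^2ac_l\Omega_l(\xi)+O(K^{-2}).
\]
By Lemmas \ref{l:cell} and \ref{l:osc}(i), the divergence of each term containing $\Omega_0$ or $\Omega_l$ has the form $\dv_hO(K^{-3})$.
\end{proof}

\begin{lemma}[The scalar waves]\label{l:w2}
For $5\le k\le7$ and $i=3,4$ we have
\[
\cE^{kj}_h\equiv r\partial_z(K^{-1}s^3d),\qquad\cE_i^{kj}\equiv\dv_h(K^{-1}s^id)+r\partial_z(\kappa s^3s^i).
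\]
\end{lemma}

\begin{proof}
By \eqref{e:s}, \eqref{e:c} and \eqref{e:wave2}, we have $w=O(K^{-1})$, $D_t\psi=O(K^{-2})$ and
\begin{equation}\label{e:exp1}
\vartheta_i=s^i\sum_\pm\pm\chi(\xi_\pm)+O(K^{-3}),\qquad
D_tH_{ih}=s^i\sum_\pm\pm(c_\pm\cdot\nabla_\xi\Xi)(\xi_\pm)+O(K^{-2}).
\end{equation}
On the support of $s^i\chi(\xi_\pm)$ we have $\tilde\sigma=1$, and $\Gamma(\xi_\mp)$ vanishes nearby. Hence $w=-c_\pm+O(K^{-5})$ there. Consequently,
\begin{equation}\label{e:exp2}
\vartheta_iw=-s^i\sum_\pm\pm c_\pm\chi(\xi_\pm)+O(K^{-4}),\qquad
\vartheta_3\vartheta_i=s^3s^i\sum_\pm\chi^2(\xi_\pm)+O(K^{-2}).
\end{equation}
Now $\chi=\frac12+\dv_\xi\Xi$ and $-\frac12(c_+-c_-)=K^{-1}d$. The current $c$ thus drops out of the mean flux:
\begin{equation}\label{e:exp3}
\vartheta_iw=K^{-1}s^id-s^i\sum_\pm\pm c_\pm(\dv_\xi\Xi)(\xi_\pm)+O(K^{-4}).
\end{equation}

As $H_{i3}=n_3=0$, formula \eqref{e:dEi} gives
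\[
\cE_i^{kj}\equiv\dv_h(D_tH_{ih}+\vartheta_iw)+r\partial_z(\vartheta_3\vartheta_i).
\]
By \eqref{e:exp1} and \eqref{e:exp3},
\[
D_tH_{ih}+\vartheta_iw=K^{-1}s^id+\sum_\pm\sum_{l=1}^2\pm s^i(c_\pm)_l\,\big(\partial_l\Xi-e_l\dv_\xi\Xi\big)(\xi_\pm)+O(K^{-2}).
\]
The fields $\partial_l\Xi-e_l\dv_\xi\Xi$ have zero divergence and zero mean, and $s^ic_\pm\in\cS(1)$. So Lemma \ref{l:osc}(i) removes the double sum. Lemma \ref{l:osc}(ii), applied to $\chi^2-\kappa/2$ and $s^3s^i\in\cS(K^2)$, and \eqref{e:exp2} give $r\partial_z(\vartheta_3\vartheta_i)\equiv r\partial_z(\kappa s^3s^i)$. This proves the formula for $\cE_i^{kj}$.

In the horizontal rows, $D_t\psi$ and $w\otimes w$ are $O(K^{-2})$. Hence \eqref{e:dEh} and \eqref{e:swap} give
\[
\cE_h^{kj}\equiv r\partial_z(\vartheta_3w-D_tH_{3h}).
\]
By \eqref{e:exp1} and \eqref{e:exp3}, the expression in parentheses is the sum of $K^{-1}s^3d$, a term $O(K^{-2})$, and first derivatives of $\Xi$ evaluated at $\xi_\pm$ with coefficients in $\cS(1)$. These derivatives have zero mean, so Lemma \ref{l:osc}(ii) removes them.
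\end{proof}

The waves have disjoint supports, so their products vanish. Lemmas \ref{l:slow}, \ref{l:w1} and \ref{l:w2}, together with the definition of $M$, now give
\begin{equation}\label{e:done}
\cE(\tilde Y,\tilde p)=\cE(Y^1,p^1)+\sum_{k,j}\cE^{kj}\equiv-\dv M+\dv M=0\qquad\text{on }I.
\end{equation}
The number of waves does not enter the constants. Indeed, the negligible matrices in Lemmas \ref{l:w1} and \ref{l:w2} come from the local formulas of Lemmas \ref{l:osc} and \ref{l:pert} and from \eqref{e:press}. They are therefore supported in the disjoint sets $\supp\tilde\sigma_{kj}$.

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

\begin{proof}
\textbf{Step 1. The new solution.} We carry out the construction on each of the finitely many intervals $I$ that meet $E$, and set $(\tilde Y,\tilde p)=(Y^0,p^0)$ elsewhere. On each $I$, the difference $\tilde Y-Y^0$ is Lipschitz and vanishes at the endpoints. Hence $\tilde Y$ is Lipschitz on the whole of space-time, and no jump terms arise in $\partial_t\tilde Y$. The pressure $\tilde p$ is bounded and $\dv\tilde v=0$. By \eqref{e:outside} and \eqref{e:done},
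\[
\cE(\tilde Y,\tilde p)=\dv\tilde R,\qquad[\tilde R]_K=O(K^{-2}).
\]
For $t\notin\tilde E$ we have $(\tilde Y,\tilde p,\tilde R)=(Y,p,0)$.

\textbf{Step 2. Estimates in the rescaled variables.} From Section \ref{s:moll} and from \eqref{e:Y1}, \eqref{e:b1} and \eqref{e:b2},
\begin{gather*}
\tilde Y-Y=O(K),\qquad\nabla_h\tilde p=O(K^4),\\
\nabla_h\tilde u=O(K^4),\qquad\partial_z\tilde u=O(K),\qquad\nabla_h\tilde Y=O(K^6),\qquad\partial_z\tilde Y=O(K^2).
\end{gather*}
The matrix $G^0$ in \eqref{e:G0} and all the potentials $\psi,H_i,N$ are $O(1)$. Hence $\tilde Y-Y=\partial\cdot G$ with $G=O(1)$.

We fix $m$ and then $K_*$ so large that, for $K\ge K_*$, each quantity $O(B)$ in Steps 1 and 2 is at most $LB$, and $2^{20}\le L\le K/2$.

\textbf{Step 3. Return to the original variables.} Undoing the scaling, and using $\mu\le\Lambda$, we obtain \eqref{e:incr} and
\begin{align*}
[\tilde R]_{\tilde K}&\le LK^{-2}\rho^2\le\tilde\rho^2,&
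\|\nabla_h\tilde p\|_0&\le LK^4\rho^2\Lambda\le\tilde K^2\tilde\rho^2\tilde\Lambda,\\
\|\nabla_h\tilde u\|_0&\le LK^4\rho\Lambda=\tilde\rho\tilde\Lambda,&
\|\partial_z\tilde u\|_0&\le LK\rho\mu=\tilde\rho\tilde\mu,\\
\|\nabla_h\tilde Y\|_0&\le LK^6\rho\Lambda\le\tilde K^2\tilde\rho\tilde\Lambda,&
\|\partial_z\tilde Y\|_0&\le LK^2\rho\mu\le\tilde K^2\tilde\rho\tilde\mu .
\end{align*}
Also $\|\tilde Y\|_0\le\mu+LK\rho\le\tilde\mu$. This proves \eqref{e:I1} and \eqref{e:I2} for the new solution. Property \eqref{e:I3} is inherited, because $E\subset\tilde E$ and $\rho\mu\le\tilde\rho\tilde\mu$.

\textbf{Step 4. Compatibility of the parameters.} Clearly $\max\{1,\tilde\rho\}\le\tilde\mu$. Next,
\[
\tilde K^{20}\tilde\mu^2=2^{20}K^4K^{20}\mu^2\le LK^4\rho\Lambda=\tilde\rho\tilde\Lambda .
\]
Finally, $\log\tilde\Lambda\le(\log K)^3+5\log K\le(\log2K)^3$ for large $K$. Thus \eqref{e:I0} holds for the new parameters.
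\end{proof}

\section{Proof of Proposition \ref{p:rigid}}\label{s:rigid}

\begin{proof}
Let $f_\tau$ denote an isotropic spatial mollification at scale $\tau\le1$. By the commutator estimate of \cite{CET},
\[
\|(Y\otimes v)_\tau-Y_\tau\otimes v_\tau\|_0\le C\tau^{2\beta},\qquad\|\nabla Y_\tau\|_0\le C\tau^{\beta-1}.
\]
Test the mollified equations with $\theta_\tau$ and $v_\tau$, and integrate from a time before the support of the solution. For every $t$ we obtain
\begin{align*}
\frac12\|\theta_\tau(t)\|_{L^2}^2+\int_{-\infty}^t\|\partial_z\theta_\tau\|_{L^2}^2&\le C\tau^{3\beta-1},\\
\frac12\|v_\tau(t)\|_{L^2}^2+\int_{-\infty}^t\|\partial_zv_\tau\|_{L^2}^2&\le\int_{-\infty}^t\int_{\T^3}\theta_\tau\,(v_3)_\tau+C\tau^{3\beta-1}.
\end{align*}
If $\beta>1/3$, letting $\tau\to0$ gives first $\theta=0$ and then $v=0$. If $\beta\le1/3$, we get $\|\partial_zY_\tau\|_{L^2(\R\times\T^3)}\le C\tau^{(3\beta-1)/2}$. Hence
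\[
\|Y(t,y,z+h)-Y(t,y,z)\|_{L^2(\R\times\T^3)}\le C\big(\tau^\beta+|h|\tau^{(3\beta-1)/2}\big),
\]
and we choose $\tau=|h|^{2/(1-\beta)}$.
\end{proof}

\end{document}
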